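# A short proof of the Bordenave–Caputo large deviation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bordenave–Caputo entropy formula and large deviation principles for the neighbourhood distribution of sparse random graphs. With bounded degrees, the count needs only Stirling's formula and a switching. Unbounded degrees reduce to this case by splitting high-degree vertices into leaves. The proof also corrects the entropy formula in a heavy-tailed case, and removes the bounded-degree hypothesis from the uniqueness of the entropy maximizer.

## 1. Statements

### Notation

Let $\mathcal G^*$ be the space of isomorphism classes of connected, locally finite rooted graphs, with the local topology. For a finite graph $G$, let $U(G)$ be the law of the component of a uniformly chosen root. For a law $\rho$ on $\mathcal G^*$, let $\rho_h$ be the law of the ball of radius $h$. We write $D$ for the root degree and $d(\rho)=\mathbb E_\rho D$. With $\|\cdot\|$ the $\ell^1$ norm, the sets $\{\mu:\|\mu_h-\rho_h\|<\varepsilon\}$ form a base of weak neighbourhoods of $\rho$.

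A law is *unimodular* if $\mathbb E\sum_v f(G,o,v)=\mathbb E\sum_v f(G,v,o)$ for all measurable, isomorphism-invariant $f\ge0$. The unimodular laws form a closed set containing every $U(G)$ [AL, BS].

Fix $d>0$ and $m=m(n)$ with $2m/n\to d$. Let $\mathcal G_{n,m}$ be the set of graphs on $[n]$ with $m$ edges. The *rate* of a set $\mathcal A\subset\mathcal G_{n,m}$ is $\frac1n\log(n^{-m}|\mathcal A|)$. Put $s(x)=\frac12(x-x\log x)$. The rate of $\mathcal G_{n,m}$ is at most $s(2m/n)$ and tends to $s(d)$. Define
$$\overline\Sigma(\rho)=\inf_{\mathcal O\ni\rho\text{ open}}\ \limsup_n\ \operatorname{rate}\{G\in\mathcal G_{n,m}:U(G)\in\mathcal O\},$$
and define $\underline\Sigma(\rho)$ with $\liminf$.

Let $\mathcal T_h$ be the set of rooted trees of depth at most $h$. We write a tree as the multiset $t=[a_1,\dots,a_D]$ of its branches. The one-vertex tree is $\bullet$, and $|_k$ denotes truncation of a tree, or of a law, at depth $k$. For $h\ge1$ and $t\in\mathcal T_h$, the $i$th root edge has *colour*
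$$(a_i,b_i),\qquad b_i=[a_j:j\ne i]\,|_{h-1}.$$
The conjugate of $c=(a,b)$ is $\bar c=(b,a)$. Let $N_c(t)$ be the number of root edges of colour $c$. For a law $P$ on $\mathcal T_h$, put
$$\Lambda(t)=\sum_c\log N_c(t)!,\qquad e_P(c)=\mathbb E_PN_c,\qquad \pi_P=e_P/d(P).$$
Call $P$ *admissible* if $0<d(P)<\infty$ and $e_P(c)=e_P(\bar c)$ for all $c$. The marginals of a unimodular law on trees with mean degree $d$ are admissible.

Write $H(\mu)=-\sum_x\mu(x)\log\mu(x)$ for any finite discrete measure. Let $\mathcal P_h$ be the set of admissible $P$ with $H(P)<\infty$ and $\mathbb E_PD\log D<\infty$. For such $P$, set
$$\begin{aligned}J_h(P)&=H(P)-\tfrac12H(e_P)-\tfrac12d(P)-\mathbb E_P\Lambda\\&=-s(d(P))+H(P)-\tfrac12d(P)H(\pi_P)-\mathbb E_P\Lambda .\end{aligned}\tag{1}$$

Two more objects appear below: the finitely supported *split law* $P^K$, defined in (4), and the unimodular Galton–Watson tree $\mathrm{UGW}_h(P)$, recalled in Section 7.

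### The theorems

**Theorem 1.**

**(a)** For every law $\rho$ on $\mathcal G^*$, $\overline\Sigma(\rho)=\underline\Sigma(\rho)=:\Sigma(\rho)\in[-\infty,s(d)]$. The function $\Sigma$ is upper semicontinuous and depends on $m(n)$ only through $d$. It is $-\infty$ unless $\rho$ is unimodular, is carried by trees, and has $d(\rho)=d$.

**(b)** For every admissible $P$ on $\mathcal T_h$ with $d(P)=d$, the limit $J_h^*(P)=\lim_{K\to\infty}J_h(P^K)$ exists in $[-\infty,s(d)]$. It equals $J_h(P)$ if $P\in\mathcal P_h$, and $-\infty$ if $\mathbb E_PD\log D=\infty$.

**(c)** If $\rho$ is a unimodular law on trees with $d(\rho)=d$, then $J_h^*(\rho_h)\downarrow\Sigma(\rho)$ as $h\to\infty$.

**(d)** For $P$ as in (b), $\Sigma(\mathrm{UGW}_h(P))=J_h^*(P)$. If this value is finite, every other $\rho$ with $\rho_h=P$ has strictly smaller entropy.

In the next theorem, $\Sigma(\rho)$ is taken at $d=d(\rho)$, with $\Sigma(\delta_\bullet)=J_1(\delta_\bullet)=0$. We identify $\mathcal T_1$ with $\mathbb Z_+$.

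**Theorem 2.** In each case below, $U(G_n)$ satisfies the large deviation principle with speed $n$ and good rate function $I$.

**(i)** $G_n$ is uniform on $\mathcal G_{n,m}$. Here $I(\rho)=s(d)-\Sigma(\rho)$ if $d(\rho)=d$.

**(ii)** $G_n\sim\mathcal G(n,\lambda/n)$ with $\lambda>0$. Here $I(\rho)=\frac\lambda2-\frac{d(\rho)}2\log\lambda-\Sigma(\rho)$ if $d(\rho)<\infty$.

**(iii)** $G_n$ is uniform among graphs with a prescribed degree sequence, which has even sum, entries at most a fixed $\theta$, and empirical law $p_n\to p$. Here $I(\rho)=J_1(p)-\Sigma(\rho)$ if $\rho_1=p$.

For all other $\rho$, $I(\rho)=\infty$.

### Previous work

Apart from the two changes described below, these results are due to Bordenave and Caputo [BC, Theorems 1.2, 1.3 and 1.6–1.8]. Delgosha and Anantharam [DA] adapted their proof to marked graphs, and [BOPR, BPR] build on these works. I know of no proof in full generality by another route.

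Backhausz, Bordenave and Szegedy [BBS] study the entropy of processes on bounded-degree trees through random labellings. Their Markov maximality property is related to Bowen's work [Bo]. Ramanan and Yasodharan [RY] start from the known large deviation principle and rewrite its rate function using averages of two relative entropies. Lemma 8 below is a version of these computations.

The coloured configuration model comes from [BC]. Switchings [McK] and rational approximation of tree statistics [El] are classical, and the tightness criterion behind Lemma 6 is from [BLS, BC]. We prove everything we use from these sources.

### What is new

The main contribution is the proof. Its key step is the splitting of high-degree vertices. Unlike edge deletion, splitting preserves the edges and makes the new colour of an edge a function of its old colour.

| In [BC] | Here |
|---|---|
| Subgraph asymptotics and a Poisson limit for short cycles | A first moment and a switching |
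| Exploration process, local convergence and martingale concentration | Not needed |
| Explicit multinomial computation of the consistency of $\mathrm{UGW}_h$ | Conditional independence |
| An extra colour, vector partitions and entropy tail estimates for unbounded degrees | Splitting, for both bounds |
| A large deviation theorem for mixtures | Not needed |

The statement changes in two ways.

1. Uniqueness in (d) is proved in [BC] only for bounded degrees.
2. Bordenave and Caputo use $\overline J_h$, equal to $J_h$ on $\mathcal P_h$ and $-\infty$ elsewhere. By (b), $\overline J_h(P)=J_h^*(P)$ unless $\mathbb E_PD\log D<\infty$ and $H(P)=\infty$. Their Lemma 5.10 asserts that this case never occurs. Section 8 shows that it does, and that (c) can then fail with $\overline J_h$ in place of $J_h^*$.

## 2. Counting with bounded degrees

The *view* from a vertex $v$ is the tree of non-backtracking walks of length at most $h$ from $v$. Let $V_h(G)$ be the empirical law of the views. The view is a function of the $h$-ball, and equals that ball when the ball is a tree. Hence
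$$\|V_h(G)-P\|\le\|U(G)_h-P\|\qquad\text{for every law $P$ on }\mathcal T_h.\tag{2}$$
Each edge $vw$ has a colour in the view from $v$, and the conjugate colour in the view from $w$.

Conversely, assign a tree $t_v\in\mathcal T_h$ to each element $v$ of a finite or countable set. Regard the root edges of $t_v$ as coloured half-edges at $v$. A *pairing* is a perfect matching of the half-edges in which partners have conjugate colours. It defines a multigraph.

**Lemma 3.** If this multigraph is simple, then the view from each $v$ is $t_v$, and every half-edge has its prescribed colour.

*Proof.* Let $a(v,w)\in\mathcal T_{h-1}$ be the branch of $t_v$ used for the edge $vw$. Conjugacy says that
$$a(v,w)=[a(w,u):u\sim w,\ u\ne v]\,|_{h-1}.$$
These equations determine the truncations at depth $k+1$ from those at depth $k$, so they have only one solution. The branches of the actual views also solve them. ∎

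**Lemma 4.** Let $n\ge2$, and let $Q$ be an admissible law on trees in $\mathcal T_h$ with all degrees at most $K$. Suppose $nQ$ is integer-valued, and put $m=nd(Q)/2$.

(i) At most $n^{m+C}e^{nJ_h(Q)}$ graphs on $[n]$ have $V_h(G)=Q$.

(ii) Suppose $ne_Q(c)$ is even whenever $c=\bar c$, and each nonzero $e_Q(c)$ is at least $\delta>0$. If $n\ge C$, then at least $n^{m-C}e^{nJ_h(Q)}$ graphs on $[n]$ have $U(G)_h=Q$.

The constant $C$ depends only on $h$, $K$ and, in (ii), $\delta$.

*Proof.* We may assume the parity condition, since otherwise there are no graphs in (i). There are $n^{O(1)}e^{nH(Q)}$ assignments $(t_v)$ with empirical law $Q$. Put $S_c=ne_Q(c)$. By Stirling's formula, each assignment has
$$\prod_{\{c,\bar c\}:\,c\ne\bar c}S_c!\ \prod_{c=\bar c}(S_c-1)!!=n^{m+O(1)}e^{-nH(e_Q)/2-nd(Q)/2}$$
pairings. By Lemma 3, a graph with $V_h(G)=Q$ comes from exactly one assignment, and from exactly $\prod_{v,c}N_c(t_v)!=e^{n\mathbb E_Q\Lambda}$ of its pairings. This proves (i).

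Call a cycle *short* if its length is at most $\ell=2h+1$, counting loops and double edges. Without short cycles, the graph is simple and all its $h$-balls are trees. So for (ii) it suffices to show that a fraction $n^{-O(1)}$ of the pairings have no short cycle.

Call an edge *bad* if it lies on a short cycle. For $j\le\ell$ there are at most $(nK^2)^j$ possible $j$-cycles, and a uniform pairing contains each with probability at most $(\delta n-2\ell)^{-j}$. By Markov's inequality, at least half of the pairings have at most $M$ bad edges, for some constant $M$.

Take such a pairing and a bad edge, with half-edges $x,x'$. Choose an edge $yy'$ that is not bad, is at distance greater than $\ell$ from $xx'$, and has $y$ of the same colour as $x$. This is possible for large $n$, since only $O(1)$ of at least $\delta n$ candidates are excluded. Replace the two edges by $xy'$ and $yx'$.

This switch creates no short cycle. A short cycle through exactly one new edge would contradict the distance condition. One through both would, by the same condition, contain an old path between the endpoints of $yy'$, so $yy'$ would have been bad.

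Thus at most $M$ switches remove all bad edges. A given pairing can be reached in one switch from at most $(Kn)^2$ pairings, which gives the required fraction. ∎

## 3. Counting at a fixed depth

For a law $P$ of $h$-balls, define
$$\overline\Sigma_h(P)=\lim_{\varepsilon\downarrow0}\limsup_n\ \operatorname{rate}\{G\in\mathcal G_{n,m}:\|U(G)_h-P\|<\varepsilon\},$$
and define $\underline\Sigma_h(P)$ with $\liminf$. By the description of the topology,
$$\overline\Sigma_h(\rho_h)\downarrow\overline\Sigma(\rho),\qquad\underline\Sigma_h(\rho_h)\downarrow\underline\Sigma(\rho).\tag{3}$$

Write $Q_j\Rightarrow P$ if $\|Q_j-P\|\to0$ and $d(Q_j)\to d(P)<\infty$. By Scheffé's lemma, this implies $\sum_t(1+D(t))|Q_j(t)-P(t)|\to0$, and hence $\|e_{Q_j}-e_P\|\to0$.

### Splitting

Fix $K\ge1$, and call a vertex of degree greater than $K$ a *hub*. Form $G^K$ by detaching every half-edge at a hub and giving it a new endpoint of degree one. The hubs remain as isolated vertices. Then $G^K$ has as many edges as $G$, and its degrees are at most $K$.

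The effect on views is that walks stop when they reach a hub. For a branch $a$, let $\kappa a$ be obtained by deleting the descendants of every vertex with at least $K$ children. Put $r_K=\mathbb E_P[D;\,D>K]$ and
$$P^K=\frac1{1+r_K}\,\mathbb E_P\Big[\mathbf 1_{D\le K}\,\delta_{[\kappa a_1,\dots,\kappa a_D]}+\mathbf 1_{D>K}\Big(\delta_\bullet+\sum_{i=1}^D\delta_{[\kappa a_i]}\Big)\Big].\tag{4}$$
Then $V_h(G^K)=V_h(G)^K$. We record three properties.

**(S1)** The map $P\mapsto P^K$ commutes with truncation, because $\kappa$ does. Both $P^K$ and $r_K$ are continuous in $P$ under $\Rightarrow$.

**(S2)** The measure $(1+r_K)e_{P^K}$ is the image of $e_P$ under $(a,b)\mapsto(\kappa a,\kappa b)$. Indeed, the $i$th root edge yields exactly one root edge in (4), of colour $(\kappa a_i,\kappa b_i)$; note that $\kappa b_i=\bullet$ when $D>K$. In particular, $P^K$ is admissible if $P$ is.

**(S3)** $P^K\Rightarrow P$ as $K\to\infty$. Indeed, $r_K\to0$, each fixed tree is eventually unchanged, and $d(P^K)=d(P)/(1+r_K)$.

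**Proposition 5.** Let $P$ be admissible on $\mathcal T_h$ with $d(P)=d$.

(i) If the laws $Q_j\Rightarrow P$ are admissible and finitely supported, then $\underline\Sigma_h(P)\ge\limsup_jJ_h(Q_j)$.

(ii) $\overline\Sigma_h(P)\le\liminf_KJ_h(P^K)$.

Taking $Q_j=P^j$, we conclude that $J_h^*(P)$ exists and $\underline\Sigma_h(P)=\overline\Sigma_h(P)=J_h^*(P)$.

*Proof.* (i) The admissible laws with a given finite support form a relatively open subset of an affine space defined by integer equations, and $J_h$ is continuous there. So we may assume that each $Q_j$ is rational.

Fix $\varepsilon\in(0,1)$. Take $Q=Q_j$ with $j$ so large that $\|Q-P\|<\varepsilon$ and
$$d':=\frac{d-(1-\varepsilon)d(Q)}{\varepsilon}>0.$$
Write $n=n_1+n_2$, where $n_1=(1-\varepsilon)n+O(1)$ and all $n_1Q(t)$ are even integers. On the first $n_1$ vertices, put any graph $G_1$ with $U(G_1)_h=Q$. On the others, put any graph $G_2$ with $m-n_1d(Q)/2$ edges. The mean degree of $G_2$ tends to $d'$.

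For large $n$, the union lies in $\mathcal G_{n,m}$ and satisfies $\|U(G)_h-P\|<4\varepsilon$. By Lemma 4(ii), these graphs have rate at least
$$(1-\varepsilon)\Big(J_h(Q)+\frac{d(Q)}2\log(1-\varepsilon)\Big)+\varepsilon\Big(s(d')+\frac{d'}2\log\varepsilon\Big)-o(1).\tag{5}$$
Let $n\to\infty$, then $j\to\infty$ (so that $d'\to d$), then $\varepsilon\to0$.

(ii) Fix $K$, and let $G\in\mathcal G_{n,m}$ satisfy $\|U(G)_h-P\|<\varepsilon$. Let $r$ be the number of new leaves in $G^K$, and let $Q=V_h(G^K)$. By (2) and (S1), $(r/n,Q)$ is uniformly close to $(r_K,P^K)$ when $\varepsilon$ is small and $n$ is large. There are polynomially many possible pairs $(r,Q)$.

The new leaves can be labelled $n+1,\dots,n+r$ in $r!$ ways. The labelled graph $G^K$, together with the map sending each new leaf to its hub, determines both $G$ and the labelling. By Lemma 4(i), the number of $G$ with given $(r,Q)$ is therefore at most
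$$\frac{n^r}{r!}\,(n+r)^{m+C}\,e^{(n+r)J_h(Q)}.$$
Now $n^r/r!\le e^{2ns(r/n)}$, and $J_h$ is continuous on laws carried by a fixed finite set. Hence
$$\overline\Sigma_h(P)\le(1+r_K)J_h(P^K)+\frac d2\log(1+r_K)+2s(r_K).$$
Let $K\to\infty$. ∎

Together with (3), this proves Theorem 1(c), including $\underline\Sigma(\rho)=\overline\Sigma(\rho)$ for the laws considered there.

## 4. Evaluating the limit: Theorem 1(b)

Let $P\in\mathcal P_h$. Since $0\le\Lambda\le\log D!$, dominated convergence in (4) gives $\mathbb E_{P^K}\Lambda\to\mathbb E_P\Lambda$. It remains to treat the entropy terms in (1).

The contributions of leaves cancel. Indeed, for $a\ne\bullet$ we have $P([a])=e_P(a,\bullet)=e_P(\bullet,a)$. Let $P'$ be the restriction of $P$ to $\{D\ne1\}$, and let $e_P'$ be the restriction of $e_P$ to colours with neither entry equal to $\bullet$. With $\varphi(x)=-x\log x$,
$$H(P)-\tfrac12H(e_P)=H(P')-\tfrac12H(e'_P)+\varphi\big(P([\bullet])\big)-\tfrac12\varphi\big(e_P(\bullet,\bullet)\big).$$
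The same identity holds for $P^K$, and its last two terms converge by (S3).

Let $(\mu_K,\mu)$ be either $((P^K)',P')$ or $(e'_{P^K},e'_P)$. Since $\mu_K\to\mu$ in $\ell^1$, Fatou's lemma gives $\liminf H(\mu_K)\ge H(\mu)$. By (4) and (S2), $(1+r_K)\mu_K$ is obtained from $\mu$ by merging atoms and discarding atoms of total mass $o(1)$. As $\varphi$ is subadditive, and nonnegative on $[0,1]$, we also have $\limsup H(\mu_K)\le H(\mu)$. Since $H(P')<\infty$, it follows that $J_h(P^K)\to J_h(P)$, even if $H(e_P)=\infty$.

Now suppose $\mathbb E_PD\log D=\infty$. Since $\overline\Sigma_h(P)\le\overline\Sigma_1(P|_1)$, we may take $h=1$. A law on $\mathbb Z_+$ with finite mean has finite entropy, so the entropy terms converge to a finite limit as above. But
$$(1+r_K)\,\mathbb E_{P^K}\Lambda=\mathbb E_P[\log D!;\,D\le K]\to\infty.$$
Thus $J_h^*(P)=-\infty$. ∎

## 5. Negligible graphs: Theorem 1(a)

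Let $\mathbb P_n$ be the law of $\mathcal G(n,\lambda/n)$. A graph with $m=O(n)$ edges has
$$\mathbb P_n(G)=n^{-m}\exp\big(m\log\lambda-\lambda n/2+O(1)\big).\tag{6}$$

**Lemma 6.** For each $L>0$ there is a compact set $\mathcal C_L$ of laws, on which $d(\cdot)$ is finite and continuous, such that $\mathbb P_n(U(G)\notin\mathcal C_L)\le e^{-Ln}$ for all $n>\lambda$.

*Proof.* Let $X_S$ be the number of edges meeting a vertex set $S$. If $0<\eta<1$ and $|S|\le\eta n$, then
$$\mathbb E\,\eta^{-X_S}\le\big(1+\lambda/(\eta n)\big)^{\eta n^2}\le e^{\lambda n}.$$
So some such $S$ has $X_S>n/j$ with probability at most $(2e^\lambda\eta^{1/j})^n$. Also $\mathbb E\,2^{|E(G)|}\le e^{\lambda n}$. We can therefore choose $M$ and $\eta_1,\eta_2,\ldots>0$ so that, with probability at least $1-e^{-Ln}$:

- $G$ has at most $Mn$ edges;
- for every $j$, every set of at most $\eta_jn$ vertices meets at most $n/j$ edges.

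Let $\mathcal C_L$ be the closure of the set of all $U(G)$ for such graphs, of all sizes.

In these graphs, the vertices of degree greater than $K$ have density at most $2M/K$. By the second property, their degree sum divided by $n$ tends to zero uniformly as $K\to\infty$. So $D$ is uniformly integrable on $\mathcal C_L$, and $d(\cdot)$ is finite and continuous there.

Applying the second property $h$ times shows that the density of vertices within distance $h$ of a vertex of degree greater than $K$ also tends to zero uniformly. There are finitely many $h$-balls with degrees at most $K$. Hence the depth-$h$ marginals are tight for each $h$, and $\mathcal C_L$ is compact by Prokhorov's theorem. ∎

We now show that $\overline\Sigma(\rho)=-\infty$ in each case not covered by Theorem 1(c). Take $\lambda=1$.

*If $\rho$ is not unimodular*, some neighbourhood of $\rho$ contains no $U(G)$.

*If $d(\rho)\ne d$*, the closed set $\{\mu\in\mathcal C_L:|d(\mu)-d|\le\gamma\}$ omits $\rho$ for small $\gamma>0$. For large $n$, any $G\in\mathcal G_{n,m}$ with $U(G)$ outside this set has $U(G)\notin\mathcal C_L$. By (6), $\overline\Sigma(\rho)\le\frac12-L$ for every $L$.

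*If $\rho$ is not carried by trees*, there are $h$ and $K$ such that, with positive probability, the $h$-ball contains a cycle and the $2h$-ball has at most $K$ vertices. When $U(G)$ is near $\rho$, at least $\delta n$ vertices have this property, for some fixed $\delta>0$. Choosing such vertices greedily at mutual distances greater than $2h$ gives $k=\lceil\delta n/K\rceil$ disjoint cycles of length at most $K$. The expected number of cycles of length at most $K$ is at most $K$. So this event has probability at most $K^k/k!$, which is superexponentially small, and (6) applies again.

Thus $\Sigma$ always exists, and its value does not depend on the sequence $m(n)$. It is upper semicontinuous because an open set is a neighbourhood of each of its points. ∎

## 6. Proof of Theorem 2

We use the following standard criterion [DZ, Theorem 4.1.11 and Lemma 1.2.18]. Suppose the laws of $U(G_n)$ are exponentially tight, and for every $\rho$,
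$$\inf_{\mathcal O\ni\rho}\liminf_n\tfrac1n\log\mathbb P(U(G_n)\in\mathcal O)=\inf_{\mathcal O\ni\rho}\limsup_n\tfrac1n\log\mathbb P(U(G_n)\in\mathcal O)=-I(\rho),\tag{7}$$
with $\mathcal O$ open. Then the large deviation principle holds with good rate function $I$. By Lemma 6, any model whose density with respect to $\mathbb P_n$ is at most $e^{O(n)}$ is exponentially tight.

**(i)** The density bound follows from (6), and (7) is Theorem 1(a).

**(ii)** For the lower bound, restrict to graphs with $\lfloor nd(\rho)/2\rfloor$ edges and use (6). When $d(\rho)=0$, this is the empty graph.

For the upper bound, let $u$ be the middle expression in (7). Assume $u>-\infty$, and take $L>-u$. There are at most $n^2$ possible edge counts. So, along a subsequence, there are balls $\mathcal O_n$ shrinking to $\rho$ and integers $m(n)$ with
$$\mathbb P_n\big(U(G)\in\mathcal O_n\cap\mathcal C_L,\ |E(G)|=m(n)\big)\ge e^{nu-o(n)}.$$
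Then $\rho\in\mathcal C_L$ and $2m(n)/n\to d(\rho)<\infty$. Now (6) and Theorem 1(a) give $u\le-I(\rho)$. If $d(\rho)=0$, use instead that the rate of $\mathcal G_{n,m}$ is at most $s(2m/n)\to0$.

**(iii)** Let $d$ be the mean of $p$. If $d=0$, then $U(G_n)\to\delta_\bullet$ deterministically and the claim is immediate. Assume $d>0$.

Relabelling does not change $U$, so we may take $G_n$ uniform on $\{G:V_1(G)=p_n\}$. By Lemma 4, the rate of this set tends to $J_1(p)$. With (6), this gives the density bound.

If the degree law of $\rho$ is not $p$, a small neighbourhood of $\rho$ eventually has probability zero. Otherwise, dropping the degree constraint gives the upper bound $\Sigma(\rho)-J_1(p)$. This is $-\infty$ if $\rho_1\neq p$, since $\rho$ is then not carried by trees.

For the lower bound, assume $\rho_1=p$ and $\Sigma(\rho)>-\infty$. By unimodularity all degrees are at most $\theta$, so $\rho_h$ has finite support. Repeat the proof of Proposition 5(i), with rational admissible $Q_j\to\rho_h$ having the same support as $\rho_h$. This time, require $G_2$ to have degree law
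$$p_n'=(np_n-n_1Q|_1)/n_2 .$$
For fixed $\varepsilon$, this is a probability law once $j$ and then $n$ are large, because $Q_j|_1$ tends to $p$ and vanishes wherever $p$ does. The degree sum is even, and the mean tends to $d'>0$.

Lemma 4(ii), at depth one, now replaces $s(d')$ in (5) by $J_1(p'_n)$. This is bounded in terms of $\theta$ alone, so its contribution still vanishes as $\varepsilon\to0$. We obtain the limiting rate $J_h(\rho_h)\ge\Sigma(\rho)$ as a lower bound for every $h$, which proves (7). ∎

## 7. The maximizers: Theorem 1(d)

Let $P$ be admissible on $\mathcal T_h$. Give a root $o$ a tree $t_o\sim P$. For each unpaired half-edge, of colour $c$ say, independently create a new vertex as follows. Choose a tree $t$ together with a root edge of colour $\bar c$, each such choice having probability $P(t)/e_P(\bar c)$. Pair that edge with the given half-edge, and iterate.

The resulting law is $\mathrm{UGW}_h(P)$. By Lemma 3, its depth-$h$ marginal is $P$. This is the construction of [BC]: deleting the chosen edge and its branch from $t$ gives their law $\widehat P_c$.

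The *edge law* of a law on trees with mean degree $d$ is the law of the pair $(A,B)$ defined by
$$\mathbb Ef(A,B)=\frac1d\,\mathbb E\sum_{i=1}^Df\big(a_i,[a_j:j\ne i]\big).$$

For admissible $P$ on $\mathcal T_k$, put $P^+=\mathrm{UGW}_k(P)_{k+1}$. To sample $P^+$, sample $P$ and extend its branches independently. A branch of colour $(a,b)$ is replaced by a sample of $B|_k$ given $(B|_{k-1},A|_{k-1})=(a,b)$, under the edge law of $P$. This has two consequences.

**(E1)** If $P_j\Rightarrow P$ are admissible, then $P_j^+\Rightarrow P^+$. Indeed, $P_j(t)/e_{P_j}(c)\to P(t)/e_P(c)$ whenever $e_P(c)>0$.

**(E2)** Let $Q$ be admissible on $\mathcal T_{k+1}$, with $Q|_k=P$. Under its edge law, $(A|_k,B|_k)$ is exchangeable. So the replacement law above is also that of $A|_k$ given $(A|_{k-1},B|_{k-1})=(a,b)$.

**Lemma 7.** If $\rho=\mathrm{UGW}_h(P)$, then for every $k\ge h$ the law $\rho_k$ is admissible and $\rho_{k+1}=\rho_k^+$.

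*Proof.* Let $\Gamma_c$ be the law of the whole branch grown from a half-edge of colour $c$. Under the edge law of $\rho$, condition on the chosen edge having colour $c$ in $t_o$. The root tree and this edge then have probabilities $P(t)/e_P(c)$, exactly as at a vertex created from a half-edge of colour $\bar c$. Hence, given $c$,
$$(A,B)\sim\Gamma_c\otimes\Gamma_{\bar c}.$$
Since $\pi_P(c)=\pi_P(\bar c)$, the pair $(A,B)$ is exchangeable. So every $\rho_k$ is admissible.

For $k\ge h$, the pair $(A|_{k-1},B|_{k-1})$ determines $c$. Given this pair, $A$ has law $\Gamma_c$ conditioned on its truncation at depth $k-1$. Under $\rho$, the root branches are independent given $t_o$, with laws $\Gamma_{c_i}$. Given the $k$-ball, they are therefore independent with the same conditioned laws. Now apply (E2). ∎

**Lemma 8.** Let $Q$ be admissible and finitely supported on $\mathcal T_{k+1}$. Put $P=Q|_k$, and let $R=\mathrm{KL}(Q\,\|\,P^+)$ be the relative entropy. Then
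$$R/2\le J_k(P)-J_{k+1}(Q)\le R.$$

*Proof.* Write $d=d(Q)$. Let $Y'$ list the branches of a sample from $Q$ in uniformly random order, and let $Y$ list their truncations at depth $k-1$. Let $(\alpha',\beta')\sim\pi_Q$, with truncations $(\alpha,\beta)\sim\pi_P$.

A tree $t$ has $D!\,e^{-\Lambda(t)}$ distinct lists of branches. Thus $H(Y)=H(P)+\mathbb E\log D!-\mathbb E_P\Lambda$, and similarly for $Y'$. By (1), the chain rule and the symmetry of $\pi_Q$,
$$J_k(P)-J_{k+1}(Q)=\tfrac d2H(\alpha',\beta'\mid\alpha,\beta)-H(Y'\mid Y)=\tfrac12(R_1+R_2),$$
where
$$R_1=d\,H(\alpha'\mid\alpha,\beta)-H(Y'\mid Y),\qquad R_2=d\,H(\alpha'\mid\alpha,\beta')-H(Y'\mid Y).$$
Conditioning reduces entropy, so $R_2\le R_1$.

The list $Y$ determines the values $\alpha_i,\beta'_i$ at every root edge $i$. Let $q$ be the conditional law of $\alpha'$ given $(\alpha,\beta')$. Then
$$R_2=\mathbb E\log\frac{\mathbb P(Y'\mid Y)}{\prod_iq(\alpha_i'\mid\alpha_i,\beta_i')}\ge0,$$
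because this is a relative entropy. The same formula holds for $R_1$, with $\beta$ in place of $\beta'$. By (E2), the product in its denominator is the extension rule for $P^+$. Uniform random ordering does not change relative entropy, so $R_1=R$. ∎

*Proof of Theorem 1(d).* Let $\rho=\mathrm{UGW}_h(P)$ and $\sigma^{(K)}=\mathrm{UGW}_h(P^K)$. The latter has bounded degrees, so Lemmas 7 and 8 give $J_k(\sigma^{(K)}_k)=J_h(P^K)$ for all $k\ge h$. By (S3), (E1) and Lemma 7, $\sigma^{(K)}_k\Rightarrow\rho_k$. Proposition 5(i) gives $\underline\Sigma_k(\rho_k)\ge J_h^*(P)$ for all $k\ge h$, with equality at $k=h$. By (3), $\Sigma(\rho)=J_h^*(P)$.

Conversely, suppose $\rho_h=P$ and $\Sigma(\rho)\ge J_h^*(P)>-\infty$. By (a) and (c), $\rho$ is a unimodular law on trees, and $J_k^*(\rho_k)$ is the same finite number for all $k\ge h$. By (S1) and Lemma 8,
$$\mathrm{KL}\Big((\rho_{k+1})^K\,\Big\|\,\big((\rho_k)^K\big)^+\Big)\le2\Big(J_k\big((\rho_k)^K\big)-J_{k+1}\big((\rho_{k+1})^K\big)\Big)\xrightarrow[K\to\infty]{}0.$$
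Pinsker's inequality, (S3) and (E1) give $\rho_{k+1}=\rho_k^+$ for all $k\ge h$. By Lemma 7, $\rho=\mathrm{UGW}_h(P)$. ∎

This completes the proofs of Theorems 1 and 2.

## 8. Why the correction is necessary

**Proposition 9.** Let $p(k)\propto k^{-5/2}$ for $k\ge1$, and let $\rho=\mathrm{UGW}_1(p)$. Then $\mathbb E_\rho D\log D<\infty$ and $\Sigma(\rho)>-\infty$, but $H(\rho_3)=\infty$.

*Proof.* We have $p\in\mathcal P_1$, and $\Sigma(\rho)=J_1(p)$ is finite. Non-root vertices have offspring law $\hat p(k)\propto(k+1)^{-3/2}$.

Condition on the root having degree one and its neighbour having $k$ children. This event has probability of order $k^{-3/2}$. The 3-ball then records the multiset of $k$ independent samples from $\hat p$.

Consider the samples that exceed $k$. Their number $N$ is binomial with mean of order $\sqrt k$. So for large $k$, with probability at least $1/2$, it lies between two fixed positive multiples of $\sqrt k$. Given such an $N$, these samples are independent with atoms at most $C/k$. Each possible multiset of them has probability at most
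$$N!\,(C/k)^N\le(CN/k)^N\le e^{-N}.$$
The conditional entropy of the 3-ball is therefore at least a constant times $\sqrt k$. Since $\sum_kk^{-3/2}\sqrt k=\infty$, we get $H(\rho_3)=\infty$. ∎

For this law, $\overline J_3(\rho_3)=-\infty<\Sigma(\rho)$, contrary to the literal statement of [BC, Theorem 1.3].

The source is [BC, Lemma 5.4], which asserts that $H(P)<\infty$ and $\sum_xp_x\ell_x\log\ell_x<\infty$ imply $-\sum_xp_x\ell_x\log p_x<\infty$. For a counterexample, take for each $k\ge1$ a set of $2^k$ atoms, each with mass proportional to $2^{-k}k^{-3}$ and with $\ell_x=k$. Theorems 1(a) and 2 show that the existence of the entropy and all three large deviation principles nevertheless hold exactly as stated in [BC].

## References

- [AL] D. Aldous, R. Lyons, *Processes on unimodular random networks*, Electron. J. Probab. 12 (2007).
- [BBS] Á. Backhausz, C. Bordenave, B. Szegedy, *Typicality and entropy of processes on infinite trees*, arXiv:2102.02653.
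- [BC] C. Bordenave, P. Caputo, *Large deviations of empirical neighborhood distribution in sparse random graphs*, Probab. Theory Related Fields 163 (2015). Numbering follows arXiv:1308.5725.
- [BLS] I. Benjamini, R. Lyons, O. Schramm, *Unimodular random trees*, Ergodic Theory Dynam. Systems 35 (2015).
- [Bo] L. Bowen, *Non-abelian free group actions: Markov processes, the Abramov–Rohlin formula and Yuzvinskii's formula*, Ergodic Theory Dynam. Systems 30 (2010).
- [BOPR] R. Baldasso, R. I. Oliveira, A. Pereira, G. Reis, *Large deviations for marked sparse random graphs with applications to interacting diffusions*, arXiv:2204.08789.
- [BPR] R. Baldasso, A. Pereira, G. Reis, *Marked random graphs with given degree sequence: large deviations on the local topology*, arXiv:2401.00351.
- [BS] I. Benjamini, O. Schramm, *Recurrence of distributional limits of finite planar graphs*, Electron. J. Probab. 6 (2001).
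- [DA] P. Delgosha, V. Anantharam, *A notion of entropy for stochastic processes on marked rooted graphs*, arXiv:1908.00964.
- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [El] G. Elek, *On the limit of large girth graph sequences*, Combinatorica 30 (2010).
- [McK] B. D. McKay, *Asymptotics for symmetric 0-1 matrices with prescribed row sums*, Ars Combin. 19A (1985).
- [RY] K. Ramanan, S. Yasodharan, *On the large deviation rate function for marked sparse random graphs*, arXiv:2312.16103.
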